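\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{46B04, 46B15, 46B20, 46B45}

\begin{document}
\title[An uncomplemented isometric subspace]{An elementary construction of a reflexive Banach space with an uncomplemented isometric subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

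\begin{abstract}
By the Gowers--Maurey method, A.~Pelczar-Barwacz obtained a reflexive Banach space with a basis $(e_i)$ such that $e_i\mapsto e_{2i}$ is an isometry with uncomplemented range, $(e_{2i-1})$ is unconditional, and no infinite-dimensional complemented subspace has an unconditional basis. We give a short, self-contained proof of this theorem. The norm is defined by one explicit formula, built from a nilpotent $3\times3$ matrix.
\end{abstract}
\maketitle

\section{Introduction}

A linear isometry of a Hilbert space into itself has 1-complemented range, and the Wold decomposition rests on this fact. Isometries of $L_p$-spaces, $1\le p<\infty$, have 1-complemented ranges as well, see the survey \cite{randria}, while in $C[0,1]$ the range need not be complemented at all \cite{ditor}. The range can be uncomplemented in a reflexive space too. A short example due to T.~Kania is recorded in \cite{pb}, where A.~Pelczar-Barwacz proved the following much more precise result.

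\begin{theorem}[{\cite[Theorem 1.1]{pb}}]\label{main}
There exist a reflexive Banach space $X$ and a basis $(e_i)_{i=1}^\infty$ of $X$ such that
\begin{enumerate}[(1)]
\item the assignment $e_i\mapsto e_{2i}$ extends to a linear isometry of $X$ onto $Y:=\overline{\spa}\{e_{2i}:i\in\N\}$;
\item $Y$ is not complemented in $X$;
\item $(e_{2i-1})_{i=1}^\infty$ is unconditional;
\item no infinite-dimensional complemented subspace of $X$ has an unconditional basis.
\end{enumerate}
\end{theorem}

The space of \cite{pb} is of Gowers--Maurey type \cite{gm,gm2}. Its norming set is defined by induction with the help of a coding function. Its analysis relies on rapidly increasing sequences, exact pairs, dependent sequences and the estimates for mixed Tsirelson spaces from \cite{at}. We prove Theorem~\ref{main} with a different space, for which none of these tools is needed. Only textbook facts on bases and weak topologies are used.

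Our model is the Kalton--Peck space $Z_2$, which is reflexive and has property (4) \cite[Section~6]{kp}. From \cite{kp} we take the logarithmic twist of the $\ell_2$-norm, and the idea of detecting the twist on long sums of blocks. Higher order analogues of $Z_2$ come from the work of Rochberg \cite{rochberg}. Cabello S\'anchez, Castillo and Kalton \cite{cck} showed that they contain no complemented copy of $\ell_2$, although a twisted sum of two copies of $Z_2$ may contain one. Our proof of (2) exploits a similar effect for quotients. Our norm is patterned on a vector-valued form of the Rochberg space of order three, and Lemma~\ref{lifting} is close in spirit to the description of such spaces as Fenchel--Orlicz spaces \cite{ack,correa}. We do not use any result of these papers in the proofs.

Let us describe the mechanism. The twist is produced by a nilpotent operator $N$ with $\ker N\subset\operatorname{ran}N$, so that $N$ has no Jordan blocks of size one. A complemented unconditional sequence would asymptotically give such blocks, and this proves (4). We place blocks of size two at the odd integers and blocks of size three at the even ones. Doubling the integers then sends blocks of size two into blocks of size three, and leaves blocks of size one in $X/Y$. Hence $X/Y$ contains a complemented copy of $\ell_2$, and (2) follows from (4). Finally, a triangular change of the unit vectors gives a basis with (1) and (3).

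Section~\ref{construction} contains the definition of $X$ and of its basis, together with the proofs of (1) and (3). In Section~\ref{projections} we compute the norm of a sum of blocks, and deduce reflexivity, (4) and (2).

\section{The construction of the space $X$}\label{construction}

Scalars are real, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $(u_m)_{m=1}^\infty$ and the $\ell_1$-norm $\|\cdot\|_1$. We work in the space of triples
\[
X_0=\{(x,y,z)\in c_{00}^3:\ \supp z\subset2\N\},\qquad
\|(x,y,z)\|_1=\|x\|_1+\|y\|_1+\|z\|_1 .
\]
The support of a triple is the union of the supports of its components. For $A\subset\N$ and $v\in X_0$, the \textbf{restriction} $Av$ is obtained by setting all three components equal to zero outside $A$. The sets
\[
E_l=\{m\in\N:\ 2^l\le m<2^{l+1}\},\qquad l\in\N_0,
\]
are called \textbf{levels}. A family of numbers $(a_i)$ is \textbf{admissible} if $a_i\ge0$ for all $i$ and $\sum_i a_i^2\le1$.

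\subsection{Mappings on $X_0$}
Let $S$ be the linear map on $c_{00}$ with $Su_m=u_{2m}$. Define $S,N:X_0\to X_0$ by
\[
S(x,y,z)=(Sx,Sy,Sz),\qquad N(x,y,z)=\tfrac12(y,z,0).
\]
Then $N^3=0$, and $N$ commutes with $S$ and with all restrictions. For $t>0$ put
\[
t^{\pm N}=\exp\bigl(\pm(\log t)N\bigr)=I\pm(\log t)N+\tfrac12(\log t)^2N^2,
\qquad t^{1\pm N}=t\cdot t^{\pm N},
\]
and let $0^{1\pm N}=0$. These maps also commute with $S$ and with restrictions, and $(st)^N=s^Nt^N$. Since $\|Nv\|_1\le\frac12\|v\|_1$, the exponential series shows that $t^N$ and its inverse $t^{-N}$ have norm at most $\exp(\frac12|\log t|)$. Thus
\begin{equation}\label{powers}
t^{1/2}\|v\|_1\le\|t^{\pm N}v\|_1\le t^{-1/2}\|v\|_1,\qquad 0<t\le1,\quad v\in X_0 .
\end{equation}

\begin{fact}\label{jordan}
We have $\ker N\subset N(X_0)$. Every $v\in N(X_0)$ equals $2Nw$ for some $w\in X_0$ with $\supp w=\supp v$ and $\|w\|_1=\|v\|_1$.
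\end{fact}
\begin{proof}
The kernel consists of the vectors $(x,0,0)=2N(0,x,0)$. The range consists of the vectors $(y,z,0)=2N(0,y,z)$ with $\supp z\subset2\N$.
\end{proof}

\subsection{The definition of the space $X$}

\begin{definition}\label{def-X}
For $v\in X_0$ let
\begin{equation}\label{norm}
\|v\|=\sup\Big\{\sum_{l=0}^\infty\big\|a_l^{1+N}E_lv\big\|_1:\ (a_l)_{l=0}^\infty\text{ admissible}\Big\}.
\end{equation}
The space $X$ is the completion of $(X_0,\|\cdot\|)$.
\end{definition}

\begin{fact}\label{basic}
\begin{enumerate}[(a)]
\item $\max_l\|E_lv\|_1\le\|v\|\le\|v\|_1$ for $v\in X_0$. In particular $\|\cdot\|$ is a norm, and it equals $\|\cdot\|_1$ on vectors supported in one level.
\item Restrictions extend to contractions on $X$, and $N$ extends to an operator on $X$ with $\|N\|\le\frac12$. Consequently, \eqref{powers} holds also for $\|\cdot\|$.
\item $S$ extends to an isometry of $X$ into itself.
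\end{enumerate}
\end{fact}
\begin{proof}
For the first inequality in (a) take one $a_l$ equal to $1$. The second follows from \eqref{powers}. Restrictions and $2N$ are $\|\cdot\|_1$-contractions that commute with every $a_l^{1+N}E_l$, which gives (b). For (c), note that $S$ preserves $\|\cdot\|_1$, commutes with $N$, and satisfies $E_0S=0$ and $E_{l+1}S=SE_l$.
\end{proof}

\subsection{The basis of $X$}
For $m=2^kn$ with $k\in\N_0$ and $n$ odd, put
\[
\alpha(m)=2^k(3n-2),\qquad\beta(m)=2^k\cdot3n,\qquad\gamma(m)=2^k(3n+2).
\]
The maps $\alpha,\beta,\gamma$ are injective and their ranges partition $\N$. Each of them preserves parity, commutes with doubling, and sends $m$ into $[m,5m]$. Define $(e_i)_{i=1}^\infty\subset X_0$ by
\begin{equation}\label{basis}
e_{\alpha(m)}=(0,0,u_{2m}),\qquad e_{\beta(m)}=(0,u_m,u_{4m}),\qquad e_{\gamma(m)}=(u_m,0,u_{8m}).
\end{equation}

\begin{proposition}\label{isometric}
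The sequence $(e_i)_{i=1}^\infty$ is a basis of $X$, and $Se_i=e_{2i}$ for all $i$. Thus $S$ is an isometry of $X$ onto $Y=\overline{\spa}\{e_{2i}:i\in\N\}$.
\end{proposition}
\begin{proof}
The identity $Se_i=e_{2i}$ and the linear independence of $(e_i)$ are clear from \eqref{basis}. The $e_i$ span $X_0$, because the unit vectors of $X_0$ supported at $m$ are
\[
(u_m,0,0)=e_{\gamma(m)}-e_{\alpha(4m)},\qquad
(0,u_m,0)=e_{\beta(m)}-e_{\alpha(2m)},
\]
and, for even $m$, also $(0,0,u_m)=e_{\alpha(m/2)}$. All indices on the right-hand sides lie in $[m/2,20m]$.

It remains to bound the partial sum projections $P_r:X_0\to\spa\{e_1,\dots,e_r\}$ uniformly in $r$. As $\|e_i\|_1\le2$, the formulas above give $\|P_rv\|_1\le4\|v\|_1$. They also give $P_rE_l=E_l$ if $40\cdot2^l\le r$, and $P_rE_l=0$ if $2^l>2r$. The remaining $l$ satisfy $r/40<2^l\le2r$, so there are at most seven of them. For each of these, Fact~\ref{basic}(a) yields
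\[
\|P_rE_lv\|\le\|P_rE_lv\|_1\le4\|E_lv\|_1\le4\|v\|.
\]
So $P_rv$ is a restriction of $v$ plus at most seven such terms, and $\|P_rv\|\le29\|v\|$.
\end{proof}

\begin{proposition}\label{odd}
The sequence $(e_{2i-1})_{i=1}^\infty$ is unconditional.
\end{proposition}
\begin{proof}
This sequence consists of the vectors \eqref{basis} with $m$ odd. Their third components are pairwise distinct unit vectors. Hence, if $v=(x,y,z)$ lies in their linear span, then $x$ and $y$ are supported on odd integers, and $S^3x$ and $S^2y$ are restrictions of $z$. By Fact~\ref{basic}(b),(c),
\[
\|(x,0,0)\|=\|4N^2(0,0,S^3x)\|\le\|(0,0,z)\|,\qquad
\|(0,y,0)\|=\|2N(0,0,S^2y)\|\le\|(0,0,z)\|.
\]
Moreover, $(0,0,z)$ is the restriction of $v$ to $2\N$. Therefore
\[
\|(0,0,z)\|\le\|v\|\le3\|(0,0,z)\|.
\]
So $(e_{2i-1})$ is equivalent to a sequence of distinct vectors of the form $(0,0,u_{2m})$. Such a sequence is unconditional, since restrictions are contractions.
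\end{proof}

\section{Projections in the space $X$}\label{projections}

\subsection{Sums of blocks in $X$}
We call vectors $v_1,v_2,\ldots\in X_0$ \textbf{separated} if no level meets the supports of two of them. Formula \eqref{norm} reproduces itself on such vectors.

\begin{lemma}\label{blocks}
Let $v_1,\dots,v_n\in X_0$ be separated. Then
\begin{equation}\label{identity}
\Big\|\sum_{i=1}^nv_i\Big\|=\sup\Big\{\sum_{i=1}^n\big\|b_i^{1+N}v_i\big\|:\ (b_i)_{i=1}^n\text{ admissible}\Big\}.
\end{equation}
If $\|v_i\|\le1$ for all $i$ and $(\xi_i)_{i=1}^n$ is admissible, then
\begin{equation}\label{upper}
\Big\|\sum_{i=1}^n\xi_i^{1-N}v_i\Big\|\le2.
\end{equation}
\end{lemma}
\begin{proof}
The sets $L_i=\{l:E_lv_i\ne0\}$ are pairwise disjoint. A family $(a_l)$ indexed by their union is admissible exactly when it can be written as $a_l=b_ic_l$ for $l\in L_i$, where $(b_i)_{i=1}^n$ and each $(c_l)_{l\in L_i}$ are admissible. In that case
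\[
\sum_i\sum_{l\in L_i}\big\|a_l^{1+N}E_lv_i\big\|_1
=\sum_i\sum_{l\in L_i}\big\|c_l^{1+N}E_l(b_i^{1+N}v_i)\big\|_1 .
\]
Taking the supremum first over the $c_l$ and then over the $b_i$ gives \eqref{identity}.

For $b,\xi>0$ we have $b^{1+N}\xi^{1-N}=b\xi\,(b/\xi)^N$. By Fact~\ref{basic}(b), the norm of this operator is at most $b\xi\max\{b/\xi,\xi/b\}\le b^2+\xi^2$. If $b\xi=0$, the operator $b^{1+N}\xi^{1-N}$ is zero. Now \eqref{upper} follows from \eqref{identity} applied to the vectors $\xi_i^{1-N}v_i$.
\end{proof}

Put $D_k=E_0\cup\dots\cup E_k$. The restrictions $D_k$ are contractions of finite rank, and they converge pointwise to the identity of $X$. For $f\in X^*$ and an operator $T$ on $X$ we write $fT$ for $f\circ T$. The next proof is James's classical argument \cite{james}.

\begin{corollary}\label{reflexive}
We have $\|f-fD_k\|\to0$ for every $f\in X^*$, and $X$ is reflexive.
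\end{corollary}
\begin{proof}
For $0<b\le1$, Fact~\ref{basic}(b) gives $b^{3/2}\|v\|\le\|b^{1+N}v\|\le b^{1/2}\|v\|$. Insert this in \eqref{identity}, with $b_i=n^{-1/2}$ for the lower bound and H\"older's inequality for the upper one. For separated $v_1,\dots,v_n$ we get
\begin{equation}\label{growth}
n^{1/4}\min_i\|v_i\|\le\|v_1+\dots+v_n\|\le n^{3/4}\max_i\|v_i\|.
\end{equation}
If $\|f-fD_k\|\not\to0$, there are $\delta>0$ and separated norm-one vectors $v_1,v_2,\dots$ with $f(v_i)\ge\delta$. Then $n\delta\le n^{3/4}\|f\|$ for all $n$, which is impossible.

Now let $\varphi\in X^{**}$ and $w_k=D_k^{**}\varphi\in X_0$. Then $\|w_k\|\le\|\varphi\|$, and $D_jw_k=w_j$ for $j\le k$. If $(w_k)$ were not Cauchy, there would be $\delta>0$ and $k_1<k_2<\dots$ such that the separated vectors $v_i=w_{k_{2i}}-w_{k_{2i-1}}$ have norm at least $\delta$. As $v_1+\dots+v_n$ is a restriction of $w_{k_{2n}}$, \eqref{growth} would give $n^{1/4}\delta\le\|\varphi\|$ for all $n$. So $(w_k)$ converges to some $w\in X$, and $f(w)=\lim_k\varphi(fD_k)=\varphi(f)$ for all $f\in X^*$.
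\end{proof}

\subsection{The operator $N$ on $X$}
We now transfer Fact~\ref{jordan} from $\|\cdot\|_1$ to $\|\cdot\|$.

\begin{lemma}\label{lifting}
Every $v\in N(X_0)$ equals $Nw$ for some $w\in X_0$ with $\|w\|\le4\|v\|$.
\end{lemma}
\begin{proof}
We may assume that $\|v\|=1$. Let $l$ run over the finitely many indices with $E_lv\ne0$. The continuous function $t\mapsto\|t^NE_lv\|_1-t$ is positive for small $t>0$ by \eqref{powers}, and it is at most $0$ at $t=1$ by Fact~\ref{basic}(a). So there is $\xi_l\in(0,1]$ with
\[
\|\xi_l^NE_lv\|_1=\xi_l .
\]
The family $(\xi_l)$ is admissible. Indeed, if $s=(\sum_l\xi_l^2)^{1/2}>1$, then \eqref{norm} with $a_l=\xi_l/s$ and \eqref{powers} with $t=1/s$ give
\[
1=\|v\|\ge\sum_l\frac{\xi_l}{s}\,\big\|s^{-N}\xi_l^NE_lv\big\|_1\ge s^{-3/2}\sum_l\xi_l^2=s^{1/2}>1 .
\]
The vector $\xi_l^{-1}\xi_l^NE_lv$ belongs to $N(X_0)$. By Fact~\ref{jordan} it equals $2Nw_l$, where $w_l$ is supported in $E_l$ and $\|w_l\|=\|w_l\|_1=1$. Put $w=2\sum_l\xi_l^{1-N}w_l$. Then $Nw=\sum_lE_lv=v$, and $\|w\|\le4$ by \eqref{upper}.
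\end{proof}

\begin{corollary}\label{pairing}
For all $w\in X_0$ and $f\in X^*$,
\[
|f(w)|\le4\|f\|\,\|Nw\|+12\|fN\|\,\|w\|.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lifting} there is $g\in X_0$ with $Ng=Nw$ and $\|g\|\le4\|Nw\|\le2\|w\|$. Then $N(w-g)=0$, so $w-g\in N(X_0)$ by Fact~\ref{jordan}. Applying the lemma again, we get $w-g=Nh$ with $\|h\|\le12\|w\|$. Finally, $f(w)=f(g)+(fN)(h)$.
\end{proof}

\subsection{Complemented subspaces of $X$}
We write $f\otimes w$ for the operator $v\mapsto f(v)w$.

\begin{theorem}\label{no-unc}
No infinite-dimensional complemented subspace of $X$ has an unconditional basis.
\end{theorem}
\begin{proof}
Suppose that $(w_i)_{i=1}^\infty$ is a normalized unconditional basis of a complemented subspace. Composing its coordinate functionals with the projection, we get a bounded weak$^*$ null sequence $(f_i)\subset X^*$ with $f_i(w_i)=1$ and
\begin{equation}\label{K}
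K:=\sup\Big\{\Big\|\sum_{i\in F}f_i\otimes w_i\Big\|:\ F\subset\N\text{ finite}\Big\}<\infty .
\end{equation}

We first reduce to blocks. The sequence $(w_i)$ is weakly null, being a normalized basic sequence in a reflexive space. So $\|D_kw_i\|+\|f_iD_k\|\to0$ as $i\to\infty$, for each $k$. By Corollary~\ref{reflexive}, $\|w_i-D_kw_i\|+\|f_i-f_iD_k\|\to0$ as $k\to\infty$, for each $i$. After passing to a subsequence, we thus find $k_0<k_1<\dots$ such that the sets $A_i=D_{k_i}\setminus D_{k_{i-1}}$ satisfy
\[
\|w_i-A_iw_i\|+\|f_i-f_iA_i\|\le2^{-i}.
\]
Replace $w_i$ by $A_iw_i$ and $f_i$ by $f_iA_i$. The resulting changes in $f_i\otimes w_i$ have summable norms, so \eqref{K} still holds, with a new $K$. Both sequences remain bounded, and now
\[
w_i=A_iw_i,\qquad f_i=f_iA_i,\qquad f_i(w_i)\to1 .
\]
Passing to a further subsequence, we may assume that the limits $\lambda_j=\lim_i\|N^jw_i\|$ and $\mu_j=\lim_i\|f_iN^j\|$ exist for $j=0,1,2$. Note that $\lambda_0,\mu_0>0$. Let $p$ and $q$ be the largest indices with $\lambda_p>0$ and $\mu_q>0$. By Corollary~\ref{pairing}, $\lambda_1$ and $\mu_1$ cannot both vanish. Hence $p+q\ge1$.

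Fix $n\in\N$, put $t=n^{-1/2}$, and let $F\subset\N$ have $n$ elements. As $f_it^{-N}=f_it^{-N}A_i$, there are norm-one vectors $v_i$ supported in $A_i$ with $f_i(t^{-N}v_i)=\|f_it^{-N}\|$. By \eqref{upper}, the vector $\sum_{i\in F}t^{1-N}v_i$ has norm at most $2$. Apply $\sum_{i\in F}f_i\otimes w_i$ to this vector, and use \eqref{identity} with $b_i=t$. We obtain
\[
2K\ge\Big\|\sum_{i\in F}t\,\|f_it^{-N}\|\,w_i\Big\|\ge\frac1n\sum_{i\in F}\|f_it^{-N}\|\,\|t^Nw_i\| .
\]
Since $F$ is arbitrary,
\begin{equation}\label{bounded}
\liminf_{i\to\infty}\|f_it^{-N}\|\,\|t^Nw_i\|\le2K .
\end{equation}
On the other hand, put $\tau=|\log t|=\frac12\log n$. Expanding $t^{\pm N}$ in powers of $N$, we get from the triangle inequality
\[
\liminf_{i\to\infty}\|t^Nw_i\|\ge\frac{\lambda_p\tau^p}{p!}-\sum_{0\le j<p}\frac{\lambda_j\tau^j}{j!},\qquad
\liminf_{i\to\infty}\|f_it^{-N}\|\ge\frac{\mu_q\tau^q}{q!}-\sum_{0\le j<q}\frac{\mu_j\tau^j}{j!}.
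\]
Both right-hand sides are positive for large $n$. As $p+q\ge1$, their product tends to infinity with $n$. This contradicts \eqref{bounded}.
\end{proof}

\begin{theorem}\label{not-complemented}
The quotient $X/Y$ contains a complemented copy of $\ell_2$. Consequently, $Y$ is not complemented in $X$.
\end{theorem}
\begin{proof}
The subspace $Y$ is the closure of
\[
S(X_0)=\{(x,y,z)\in c_{00}^3:\ \supp x\cup\supp y\subset2\N,\ \supp z\subset4\N\}.
\]
For $l\ge2$ let $m_l=2^l+2\in E_l$ and $v_l=(0,0,u_{m_l})$. These vectors are separated and have norm one. Define
\[
Q:X_0\to\ell_2,\qquad Q(x,y,z)=(z(m_l))_{l\ge2}.
\]
The map $a^{1+N}$ multiplies the third component by $a$, so \eqref{norm} gives $\|Qv\|_2\le\|v\|$. As $m_l\notin4\N$, the map $Q$ vanishes on $S(X_0)$. It therefore induces a contraction $\widehat Q:X/Y\to\ell_2$.

As $m_l$ is even, $Nv_l$ and $N^2v_l$ belong to $Y$. Hence, for finitely supported $\xi=(\xi_l)_{l\ge2}$ with $\|\xi\|_2\le1$,
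\[
\sum_l\xi_lv_l+Y=\sum_l|\xi_l|^{1-N}\bigl((\sgn\xi_l)v_l\bigr)+Y,
\]
and this class has norm at most $2$ by \eqref{upper}. So the linear map $\xi\mapsto\sum_l\xi_lv_l+Y$ extends to a bounded operator $J:\ell_2\to X/Y$. Since $\widehat QJ$ is the identity of $\ell_2$, the operator $J\widehat Q$ projects $X/Y$ onto a copy of $\ell_2$.

If $Y$ were complemented, then $X/Y$, and with it $\ell_2$, would be isomorphic to a complemented subspace of $X$. This is excluded by Theorem~\ref{no-unc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $X$ of Definition~\ref{def-X} is reflexive by Corollary~\ref{reflexive}. By Proposition~\ref{isometric}, the sequence \eqref{basis} is a basis of $X$ satisfying (1). Assertions (2), (3) and (4) are Theorem~\ref{not-complemented}, Proposition~\ref{odd} and Theorem~\ref{no-unc}, respectively.
\end{proof}

\begin{remark}
The basis can be made normalized and bimonotone, as it is in \cite{pb}. Pass to the equivalent norm $\sup_{0\le r<s}\|(P_s-P_r)v\|$, where $P_0=0$. The map $S$ remains an isometry, because $P_rS=SP_{\lfloor r/2\rfloor}$. Then divide each $e_i$ by its new norm. This preserves the relation $Se_i=e_{2i}$, and (2)--(4) are unaffected.
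\end{remark}

\end{document}
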